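# Public Goods on Signed Networks: Exactly When Centrality Characterizes Lindahl Outcomes

Claude

*Autonomous unpublished manuscript*

Take a group of agents $N=\{1,\dots,n\}$, each of whom picks a costly effort $a_i\ge 0$ and receives a payoff $u_i(a)$ that depends on the whole profile. An effort may help some agents and hurt others: a levee shelters one town and sends the water toward another. When nobody is hurt and the network of marginal benefits is irreducible, Elliott and Golub [5, 6] prove that the nonzero Lindahl outcomes are the profiles in which each agent's effort equals her eigenvector centrality. Their argument rests on the Perron–Frobenius theorem, and a single negative externality can make the conclusion false.

For which patterns of help and harm does the characterization hold? We answer this completely, replacing positivity and irreducibility by three connectivity conditions that together are necessary and sufficient. The conditions admit networks in which almost every link is negative, and the networks covered by [5, 6] are a vanishing fraction of those admitted. When a condition fails, there is a linear economy in which a centrality profile is not even Pareto efficient. For interior profiles the first condition alone decides the matter, and it can be tested in polynomial time. Testing all three is coNP-complete. Finally, for settings in which signs do not suffice, we find exactly which lower bounds on the externalities preserve the characterization.

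## 1. Assumptions and Definitions

An *economy* is a list of continuously differentiable, quasiconcave functions $u_i:\mathbb R^n_+\to\mathbb R$. At a profile $a$, let $J=J(a)$ be the matrix with $J_{ij}=\partial u_i/\partial a_j$, and let $J_i$ be its $i$th row. We write $x\gg0$ when every entry of $x$ is positive, $e_j$ for a unit vector, and $\mathbf 1_T$ for the indicator of a set $T$. At the profiles under study we assume the following.

**Assumption 1 (Costly Actions).** $J_{ii}<0$ for all $i$.

**Assumption 2 (Nonsatiation).** Every row of $J$ has a positive entry.

Assumption 2 follows from the hypotheses of [6]. It excludes only a trivial case, which is treated in Section 3.2. Our only use of quasiconcavity is the implication
$$u_i(x)\ge u_i(a)\ \Longrightarrow\ J_i(x-a)\ge0,\quad\text{strictly if } u_i(x)>u_i(a). \tag{1}$$
For the strict part, apply the weak part to $x+\varepsilon e_i$ and use $J_{ii}<0$.

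Following [6], the *benefits matrix* $B(a)$ has zero diagonal and entries $B_{ij}=J_{ij}/(-J_{ii})$ for $i\ne j$. Here these entries can have either sign. A nonzero $a\ge0$ is a *centrality profile* if $B(a)a=a$, or equivalently $J(a)a=0$.

The *signed network* at $a$ consists of the sets
$$N_i^-=\{j:J_{ij}<0\}\ni i,\qquad N_i^+=\{j:J_{ij}>0\}\neq\emptyset .$$
A set of actions *harms* $i$ if it meets $N_i^-$, and *helps* $i$ if it meets $N_i^+$. Any matrix with these signs is the Jacobian of the *linear economy* $u_i(x)=J_ix$.

The *trade graph* $\Gamma$ has node set $N$. For each agent $i$, each $j\in N_i^-$ and each $k\in N_i^+$, it has an arc $j\to k$ with label $i$. The arc records that $i$ would put up with more of action $j$ in return for more of action $k$. The network is *connected* if $\Gamma$ is connected when directions are ignored. We use three subgraphs:

- $\Gamma_R$ consists of the arcs with labels in $R$, together with their endpoints.
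- $\Gamma[T]$ consists of the nodes in $T$ and all arcs between them, whatever their labels.
- $\Gamma^+$ consists of the arcs $i\to k$ with $k\in N_i^+$. It records the positive externalities.

**Definition 1.** A nonempty coalition $R$ is *self-contained* if $\Gamma_R$ is strongly connected. The network is *indivisible* if $N$ is self-contained and no smaller coalition is.

Without negative externalities, $\Gamma=\Gamma^+$ and indivisibility is the same as irreducibility of $B$.

## 2. Efficiency and Indivisibility

This section identifies the networks on which interior centrality profiles must be efficient. To see that something is needed, let
$$u_1=-a_1+2a_2-a_3,\qquad u_2=2a_1-3a_2+a_3,\qquad u_3=a_2-a_3. \tag{2}$$
Here $\Gamma^+$ is strongly connected and just one externality is negative. The centrality profile $(1,1,1)$ gives everyone zero, while $(7,4,0)$ gives payoffs $(1,2,4)$. The cause is that $\{1,2\}$ is self-contained.

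**Proposition 1.** *Fix a connected signed network. Every interior centrality profile with this network, in every economy, is Pareto efficient if and only if the network is indivisible. In that case, at each such profile, $\theta J=0$ for some $\theta\gg0$.*

We set up the proof in a form that can be reused. A *trade* is a pair $(X,Y)$ of disjoint nonempty subsets of $N$, and its arcs are the pairs in $X\times Y$. Its cone $K(X,Y)$ is the set of row vectors that sum to zero, are negative on $X$, are positive on $Y$, and vanish elsewhere.

Given a nonempty family of trades, a *selection* picks one vector $v^i$ from each cone. A *dependency* of the selection is a nonzero $\theta$ with $\sum_i\theta_iv^i=0$, and it is *positive* if $\theta\gg0$. The family is *cyclic* if some selection has a positive dependency. It is *robust* if every selection has one. The *full family* is $(N_i^-,N_i^+)_{i\in N}$.

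**Fact 1.** *The cone $K(X,Y)$ consists of the combinations of the vectors $e_k-e_j$, $(j,k)\in X\times Y$, in which all coefficients are positive. A family is cyclic if and only if each of its arcs lies on a directed cycle of its arcs.*

Indeed, $v\in K(X,Y)$ is represented by the coefficients $|v_j|v_k/\sum_{l\in Y}v_l$. So a family is cyclic exactly when it carries a circulation that is positive on every arc.

The arcs of a single trade form a connected graph. Each connected component of a cyclic subfamily of the full family therefore comes from a self-contained coalition. Hence a connected network is indivisible exactly when its full family is cyclic and no proper subfamily is.

**Lemma 1.** *Suppose a family of $r$ trades is cyclic, no proper subfamily is cyclic, and its cones span a space of dimension at most $r-1$. Then it is robust.*

*Proof.* Every nonnegative dependency is positive, since its support is a cyclic subfamily. Let $\Omega$ be the set of selections that have a positive dependency. It is nonempty. It is closed in the set of selections, because a limit of dependencies normalized to lie in the simplex is a nonnegative dependency.

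Let $v\in\Omega$ have the positive dependency $\theta$. If $v$ had a dependency $\eta$ not proportional to $\theta$, some $\theta+t\eta$ would be a nonnegative dependency with a zero entry. So $v$ has rank $r-1$. Nearby selections have rank at least $r-1$, and hence exactly $r-1$ by the dimension bound. Their line of dependencies thus varies continuously and still contains a positive vector, so $\Omega$ is open. The set of selections is convex, so it equals $\Omega$. ∎

**Lemma 2.** *Let $v$ be a selection from a robust family, and suppose $v^iz\ge0$ for all $i$. Then $z_j=z_k$ for every arc $j\to k$ of the family.*

*Proof.* A positive dependency forces $v^iz=0$ for all $i$. Suppose an arc $j\to k$ of trade $i$ has $z_j\ne z_k$. Replace $v^i$ by $v^i+\varepsilon(z_k-z_j)(e_k-e_j)$, which stays in its cone for small $\varepsilon>0$. Now one vector has positive product with $z$ and all the others have product zero. This selection has no positive dependency, a contradiction. ∎

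*Proof of Proposition 1.* Suppose the network is indivisible. All the cones lie in the $(n-1)$-dimensional space $\mathbf 1^\perp$, so the full family is robust by Lemma 1. At an interior centrality profile, the vectors $v^i=(J_{ij}a_j)_j$ form a selection. Its positive dependency satisfies $\theta J=0$, and then (1) rules out a Pareto improvement.

Conversely, suppose all interior centrality profiles are efficient. If some selection $v$ had no positive dependency, Stiemke's theorem of the alternative would give $z$ with all $v^iz\ge0$ and one inequality strict. In the linear economy with rows $v^i$, the profile $\mathbf 1+\varepsilon z$ would Pareto dominate the centrality profile $\mathbf 1$. So the full family is robust.

By Lemma 2 and connectedness, only constant vectors are orthogonal to a whole selection. Every selection therefore has rank $n-1$, and all its dependencies are multiples of the positive one. So no proper subfamily is cyclic. ∎

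### 2.1 Application: Unraveling

Indivisibility says that every agent is needed to hold the group together. Remove one agent, along with the arcs bearing her label. Then, as long as some remaining agent has an arc that lies on no cycle of remaining arcs, remove that agent too.

A cyclic subfamily that omits the first agent is never touched by this process, and any nonempty set of survivors is cyclic. Thus *the network is indivisible if and only if $\Gamma$ is strongly connected and the departure of any one agent unravels the whole group.* The test takes $O(n^2)$ computations of strong components.

### 2.2 Application: A Single Harm

The following observation shortens several later checks.

**Fact 2.** *Suppose $\Gamma^+$ is strongly connected. If $R$ is self-contained and $N_i^-\subseteq R$ for all $i\in R$, then $R=N$.*

The reason is that every node of $\Gamma_R$ has an outgoing arc there, and so belongs to $R$. Hence no arc of $\Gamma^+$ leaves $R$.

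**Corollary 1.** *Suppose $\Gamma^+$ is strongly connected and the only negative externality is that $j$ harms $i$. The network is indivisible if and only if every cycle of $\Gamma^+$ through $i$ passes through $j$.*

*Proof.* Suppose some cycle through $i$ avoids $j$. Let $R$ be the set of nodes reachable from $i$ in $\Gamma^+$ without visiting $j$. The nodes of $\Gamma_R$ are $R\cup\{j\}$. In $\Gamma_R$, node $i$ reaches all of $R$, and all of $R$ reaches $j$. Also, $j$ reaches $i$ through the successor of $i$ on the cycle. So $R\ne N$ is self-contained.

Conversely, let $R\neq N$ be self-contained. Fact 2 gives $i\in R$. A shortest path from $j$ to $i$ in $\Gamma_R$ begins with an arc $j\to k$ and afterwards avoids $j$. Since Fact 2 also gives $j\notin R$, that first arc has label $i$, so $k\in N_i^+$. Replacing it by $i\to k$ gives a cycle of $\Gamma^+$ through $i$ that avoids $j$. ∎

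## 3. Trading Favors and Harms: Lindahl Outcomes

We now turn to market outcomes, including those in which some agents exert no effort. For $i\ne j$, agent $i$ pays $j$ a price $P_{ij}$ per unit of $j$'s effort. A negative price is compensation. Put $P_{jj}=-\sum_{i\ne j}P_{ij}$, so that the columns of $P$ sum to zero and $i$'s budget constraint reads $P_ix\le0$.

**Definition 2.** A profile $a$ is a *Lindahl outcome* if, for some such $P$, it maximizes each $u_i$ over $\{x\ge0:P_ix\le0\}$.

Two kinds of sets govern what happens on the boundary.

**Definition 3.** A nonempty set of actions is *viable* if it helps every agent it harms. It is *reciprocal* if it helps exactly the agents it harms.

If $x\ge0$ is nonzero and $Jx\ge0$, the support of $x$ is viable. If $Jx=0$, the support is reciprocal. Conversely, for every reciprocal $T$, some matrix with the given signs has $J\mathbf 1_T=0$.

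**Theorem 1.** *The following are equivalent for a signed network.*

*(i) In every economy, a nonzero profile $a$ with this network is a Lindahl outcome if and only if $B(a)a=a$.*

*(ii) In every economy, every centrality profile with this network is Pareto efficient.*

*(iii) The network satisfies all three of these conditions:*

- *(N1) it is indivisible;*
- *(N2) $\Gamma[T]$ is strongly connected for every reciprocal set $T$;*
- *(N3) every reciprocal set meets every viable set.*

*If (iii) fails, then (i) and (ii) fail in a linear economy. If the network is connected and (i) and (ii) are restricted to interior profiles, each is equivalent to (N1) alone.*

The conditions concern only the signs at $a$. The network may change from one profile to another.

### 3.1 The Networks Covered

*Positive externalities.* Suppose $B$ is nonnegative and irreducible. Fact 2 gives (N1). A reciprocal set contains every agent it helps, so it equals $N$, and (N2) and (N3) follow. Thus Theorem 1 contains Theorem 1 of [6].

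*Rings with arbitrary harms.* Let $N_i^+=\{\pi(i)\}$, where $\pi$ is an $n$-cycle, and choose the sets $N_i^-$ freely. A self-contained coalition containing $i$ must contain $\pi^{-1}(i)$, the only label that enters node $i$. A viable set containing $i$ must contain $\pi(i)$. So all three conditions hold.

This family alone has $(n-1)!\,2^{n(n-2)}$ members, while at most $2^{n(n-1)}$ networks have no negative externality. The eigenvalue $1$ also need not be the largest. If $C$ is the matrix of a 3-cycle, then $B=2C-C^2$ fixes $\mathbf 1$ and has spectral radius $\sqrt7$.

*Idle agents.* We list the agents' trades in order, in the form $N_i^-\to N_i^+$. Consider
$$1\to2;\qquad 2\to1,3;\qquad 2,3\to1.$$
Corollary 1 gives (N1). The only viable sets are $\{1,2\}$ and $N$, and both are reciprocal and strongly connected. So the theorem applies, including at centrality profiles with $a_3=0$.

*No condition is redundant.* In economy (2), the reciprocal sets are $\{2,3\}$ and $N$, and every viable set contains $2$. Only (N1) fails there. Section 3.3 gives networks in which only (N2) fails. For (N3), take
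$$1\to2;\quad 2\to1,3;\quad 3\to4,5;\quad 3,4\to7;\quad 5\to6,7;\quad 6\to5;\quad 2,7\to1.$$
A self-contained coalition containing 4 needs label 3 to enter node 4. One containing 7 needs label 2 to leave $\{1,2\}$. So Fact 2 gives (N1). The reciprocal sets are $\{1,2\}$, $N\setminus\{4\}$ and $N$, and each is strongly connected. But $\{5,6\}$ is viable and misses $\{1,2\}$.

### 3.2 The Proof of Theorem 1

We first record the standard first-order description of Lindahl outcomes, using the prices of [6].

**Lemma 3.** *The following are equivalent:*

*(a) $a$ is a Lindahl outcome;*

*(b) $Ja=0$, and $\theta J\le0$ for some $\theta\gg0$;*

*(c) $Ja=0$, and every $d\ge0$ with $Jd\ge0$ has $Jd=0$.*

*Any such $a$ is Pareto efficient.*

*Proof.* Farkas's lemma gives the equivalence of (b) and (c).

Assume (a). Then $J_i(x-a)\le0$ for all $x$ in $i$'s budget set. Taking $x=0$ and $x=2a$ gives $J_ia=0$. So $J_ix\le0$ on the budget set, and Farkas's lemma gives $J_i\le\lambda_iP_i$ for some $\lambda_i\ge0$. Nonsatiation forces $\lambda_i>0$. Since the columns of $P$ sum to zero, $\theta_i=1/\lambda_i$ gives (b).

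Assume (b), and put $P_i=\theta_iJ_i-(\theta J)_ie_i$. The columns of $P$ sum to zero, and $P_i\ge\theta_iJ_i$. From $\theta Ja=0$ we get $(\theta J)_ia_i=0$ for every $i$, so $P_ia=0$. By (1), any $x$ that $i$ strictly prefers to $a$ has $P_ix\ge\theta_iJ_ix>0$. This proves (a).

Finally, by (1) a Pareto improvement $x$ would have $\theta Jx>0$, contradicting (b). ∎

If Assumption 2 fails for some agent $i$, the characterization holds trivially. The proof that (a) implies $Ja=0$ did not use that assumption. Conversely, if $Ja=0$, then (1) shows that $i$ strictly prefers nothing to $a$. The rows $P_k=J_k$ for $k\ne i$ and $P_i=-\sum_{k\ne i}J_k$ then support $a$.

The main step is to show that robustness survives when actions are deleted. Lemma 1 does not apply directly, because deleting actions can create proper cyclic subfamilies.

**Lemma 4.** *Suppose the network is indivisible. Then every cyclic family $(X_i,Y_i)_{i\in R}$ with $R\subseteq N$, $X_i\subseteq N_i^-$ and $Y_i\subseteq N_i^+$ is robust.*

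*Proof.* Write $K_i=K(N_i^-,N_i^+)$ and $K_i'=K(X_i,Y_i)$. Note that $K_i+K_i'\subseteq K_i$.

*Step 1: If the subfamily indexed by $Q\subseteq R$ is cyclic, the span $V$ of its cones has dimension at most $|Q|-1$.*

Choose $v^i\in K_i'$ with $\sum_{i\in Q}v^i=0$. Any element of $V$ is a sum of vectors $z^i\in\operatorname{span}K_i'$, and $z^i+tv^i\in K_i'$ for large $t$. Hence $V=\sum_{i\in Q}K_i'$.

Choose $w^i\in K_i$ with $\sum_{i\in N}w^i=0$, and suppose $\dim V\ge|Q|$. Then $\mathbf 1^\perp/V$ has dimension less than $n-|Q|$, so the vectors $w^i$ with $i\notin Q$ are dependent modulo $V$. Scale the dependency $\eta$ so that its largest entry is $1$. We can then write
$$\sum_{i\notin Q}\eta_iw^i=\sum_{i\in Q}f^i,\qquad f^i\in K_i'.$$
It follows that
$$\sum_{i\notin Q}(1-\eta_i)w^i+\sum_{i\in Q}(w^i+f^i)=0 .$$
This is a nonnegative dependency of a selection from the full family, and it has a zero entry. That contradicts indivisibility.

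*Step 2: The family is a union of robust subfamilies.*

Fix a selection $v$ on $R$ that has a positive dependency. Its nonnegative dependencies, with zero, form a pointed polyhedral cone, and the supports of the extreme rays cover $R$. If $Q$ is such a support, then $(v^i)_{i\in Q}$ is minimally linearly dependent.

The subfamily $Q$ is cyclic. No proper subfamily $Q'$ of it is cyclic, since Step 1 would make $(v^i)_{i\in Q'}$ dependent. By Step 1 and Lemma 1, $Q$ is robust. Any selection on $R$ therefore has a positive dependency on each such $Q$, and the sum of these is positive on all of $R$. ∎

**Proof that (iii) implies (i).** Lindahl outcomes satisfy $Ja=0$ by Lemma 3. For the converse, let $a$ be a centrality profile. Its support $T$ is reciprocal. Take any $d\ge0$ with $Jd\ge0$, and set $x=a+d$. We show that $x$ is a multiple of $a$. This gives $Jd=0$, which suffices by Lemma 3.

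The support $W$ of $x$ is viable and contains $T$. Let $F$ be a strong component of $\Gamma[W]$ that no arc of $\Gamma[W]$ leaves. Let $U=W\setminus F$, and let $R$ be the set of agents harmed by $F$. For $i\in R$, the set $N_i^+\cap W$ is nonempty and lies in $F$. So $F$ is viable. It meets $T$ by (N3), and hence contains $T$ by (N2).

For $i\in R$ put $X_i=N_i^-\cap F$ and $Y_i=N_i^+\cap F$. The arcs of these trades are exactly those of $\Gamma[F]$. The family is therefore cyclic, and it is robust by Lemma 4. Define the positive numbers
$$p_i=\sum_{j\in Y_i}J_{ij}x_j,\qquad m_i=-\sum_{j\in X_i}J_{ij}x_j .$$
Since $U$ helps no member of $R$,
$$p_i-m_i\ \ge\ J_ix\ \ge\ 0, \tag{3}$$
and the first inequality is strict if $U$ harms $i$.

Define a selection by $v^i_j=J_{ij}x_j$ on $X_i$ and $v^i_j=(m_i/p_i)J_{ij}x_j$ on $Y_i$. Let $z_j=-a_j/x_j$ on $F$, and $z_j=0$ elsewhere. Because $J_ia=0$ and $T\subseteq F$,
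$$v^iz=\Big(1-\frac{m_i}{p_i}\Big)\sum_{j\in Y_i}J_{ij}a_j\ \ge\ 0 .$$
By Lemma 2, $z$ is constant on $F$. So $F=T$, and $x$ agrees on $T$ with a multiple of $a$.

Consequently $p_i=m_i$ for all $i\in R$, and (3) shows that $U$ harms no member of $R$. An agent harmed by $U$ is thus not harmed by $T$. By reciprocity she is not helped by $T$ either, so viability of $W$ means that she is helped by $U$. If $U$ were nonempty, it would be a viable set disjoint from $T$, contrary to (N3). So $U=\emptyset$ and $x$ is a multiple of $a$.

**Proof that (i) implies (ii).** This is the last assertion of Lemma 3.

**Proof that (ii) implies (iii).** We use (ii) only for linear economies.

Suppose a reciprocal set $T$ and a viable set $U$ are disjoint. Choose the columns of $J$ in $T$ so that $J\mathbf 1_T=0$. Choose the columns in $U$ so that $J_i\mathbf 1_U>0$ for every agent helped by $U$. The members of $U$ are such agents, and $U$ does not affect anyone it does not help. Then $\mathbf 1_U$ Pareto dominates the centrality profile $\mathbf 1_T$. This proves (N3).

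Now let $T$ be any reciprocal set. Each connected component of $\Gamma[T]$ is reciprocal, so by (N3) there is only one. Taking $T=N$ shows that the network is connected, and the proof of Proposition 1 gives (N1).

If $\Gamma[T]$ is not strongly connected, it has a strong component $F$ that some arc enters and no arc leaves. Choose $J$ with $J\mathbf 1_T=0$. By Fact 1, the restriction of $J_i$ to $T$ is a positive combination of the vectors $e_k-e_j$ over the arcs $j\to k$ of $\Gamma[T]$ with label $i$. So $J\mathbf 1_F$ is nonnegative and nonzero, and $\mathbf 1_F$ Pareto dominates $\mathbf 1_T$. This proves (N2).

The assertion about interior profiles follows from Proposition 1 and Lemma 3. ∎

### 3.3 The Difficulty of the Boundary Conditions

Conditions (N2) and (N3) range over many sets. Unless P = NP, no polynomial-time test can replace them.

**Proposition 2.** *Deciding whether a signed network satisfies the conditions of Theorem 1 is coNP-complete.*

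*Proof.* A failure of (N1) can be found in polynomial time. A failure of (N2) or (N3) is certified by one or two sets. So the problem is in coNP.

For hardness, take a formula in conjunctive normal form with literals $x_k,\bar x_k$ ($1\le k\le p$) and nonempty clauses. The agents are the literals, the members of
$$Z=\{y,y'\}\cup\{s_k,t_k:0\le k\le p\},$$
and $w_1,\dots,w_q$. Here $Q_1,\dots,Q_q$ lists the clauses together with the singletons $\{y\},\{t_1\},\dots,\{t_p\}$. The network is as follows.

| Agent $i$ | $N_i^-$ | $N_i^+$ |
|---|---|---|
| $y$ | $y$ | $y'$ |
| $y'$ | $y'$ | $y,x_1,\dots,x_p$ |
| $x_k$ | $x_k,t_k$ | $s_k$ |
| $\bar x_k$ | $\bar x_k,t_0$ | $s_0$ |
| $s_k$ ($k\ge0$) | $s_k$ | $t_k$ |
| $t_k$ ($k\ge1$) | $t_k$ | $y,\bar x_k$ |
| $t_0$ | $t_0$ | $w_1,\dots,w_q$ |
| $w_l$ | $w_l,t_0$ | $Q_l$ |

*(N1) holds.* The graph $\Gamma^+$ is strongly connected. Let $R$ be self-contained.

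- If $w_l\in R$, then $t_0\in R$, because only label $t_0$ enters node $w_l$.
- If $x_k\in R$, then $t_k\in R$, because only label $t_k$ leaves $\{s_k,t_k\}$.
- If $\bar x_k\in R$, some label in $R$ leaves $\{s_0,t_0\}$. That label is $t_0$ or some $w_l$, and either way $t_0\in R$.

Fact 2 now gives $R=N$.

*(N3) holds.* A viable set containing some $w_l$ meets $Q_l$, and one containing a literal contains some $s_k$. So every viable set meets $Z$. It remains to show that every reciprocal set $T$ contains $Z$.

The set $T$ contains both or neither of $y,y'$, and both or neither of $s_k,t_k$. If it contains $y$, or $t_k$ with $k\ge1$, then it helps some $w_l$, and so contains $w_l$ or $t_0$. If it contains $w_l$, then it helps $t_0$, and so contains $t_0$. Thus $t_0\in T$ in every case. Then $T$ harms every $w_l$, so it meets every $Q_l$. In particular $Z\subseteq T$.

*(N2) fails exactly when the formula is satisfiable.* We just saw that the literals in a reciprocal set meet every clause. Conversely, any set of literals meeting every clause becomes reciprocal when $Z$ and all the $w_l$ are added.

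For reciprocal $T$, the table shows that $t_0$ reaches every node of $\Gamma[T]$ and that every node reaches $y$. So $\Gamma[T]$ is strongly connected exactly when $y$ reaches $t_0$. The only paths from $y$ to $t_0$ without repeated nodes are
$$y\to y'\to x_k\to s_k\to t_k\to\bar x_k\to s_0\to t_0 .$$
Such a path lies in $T$ exactly when $T$ contains both $x_k$ and $\bar x_k$. Hence (N2) fails if and only if some set of literals with no complementary pair meets every clause. ∎

### 3.4 Explicit Bounds on Harms

When the signs do not suffice, information about magnitudes may. Let $L$ be a real matrix with zero diagonal. Say that a profile is *above* $L$ if $B_{ij}(a)>L_{ij}$ for all $i\ne j$. Positive entries of $L$ are guaranteed benefits, and negative entries are caps on harm.

Put $M=I-L$. We assume that $M\bar a\gg0$ for some $\bar a\gg0$, since otherwise no interior centrality profile is above $L$.

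**Proposition 3.** *Let $n\ge3$. Centrality characterizes the nonzero Lindahl outcomes above $L$, in every economy, if and only if $I-L$ has an entrywise nonnegative inverse.*

For example, take $L=\alpha C-\beta C^2$, where $C$ is the matrix of a 3-cycle, $0<\alpha<1$ and $\beta\ge0$. Then $M^{-1}$ is a positive multiple of
$$(1+\alpha\beta)I+(\alpha+\beta^2)C+(\alpha^2-\beta)C^2 .$$
The exact condition is $\beta\le\alpha^2$: the cap on direct harm must not exceed the benefit guaranteed in two steps.

*Proof.* Suppose $M^{-1}\ge0$, and let $a$ be a centrality profile above $L$. The matrix $E=B-L$ is zero on the diagonal and positive elsewhere. The vector $s=Ma=Ea$ is nonnegative, nonzero, and fixed by $D=EM^{-1}$.

Being invertible and nonnegative, $M^{-1}$ dominates a positive multiple of a permutation matrix. So $D\ge0$ has at most one zero in each row and column, and since $n\ge3$ it is irreducible. The Perron–Frobenius theorem gives $\theta\gg0$ with $\theta D=\theta$, which is the same as $\theta B=\theta$. The weights $\theta_i/(-J_{ii})$ then satisfy Lemma 3(b).

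Suppose instead that $M$ has no nonnegative inverse. Then some $z$ with a negative entry has $Mz\ge0$. Move from $\bar a$ in direction $z$ until a coordinate $j$ vanishes, and then raise the other coordinates slightly. This gives $x$ with $Mx\gg0$, $x_j=0$, and all other entries positive.

Since $n\ge3$, there is an arbitrarily small $h$ with $h_j=0$, $(Mh)_j=0$, and $h_k>0$ for some $k$. Fix such an $h$ and put $a=x+h+\varepsilon e_j$. For small $\varepsilon>0$ we have $a\gg0$, $s=Ma\gg0$, and
$$s_j\,\frac{x_k}{a_k}=\big((Mx)_j+\varepsilon\big)\frac{x_k}{x_k+h_k}<(Mx)_j .$$
Set $E_{ij}=s_i/a_j$ for $i\ne j$, set $E_{jk}=s_j/a_k$, and let all other entries be zero. Then $Ea=Ma$ and $Ex\ll Mx$. Both properties survive if we mix $E$ with a small amount of a matrix that maps $a$ to $s$, has zero diagonal, and is positive elsewhere.

In the linear economy $J=E-M$, the profile $a$ is now a centrality profile above $L$. Everyone strictly prefers $a-\delta x$ for small $\delta>0$, so $a$ is not a Lindahl outcome. ∎

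## 4. Concluding Discussion

The model, the benefits matrix and the centrality property are due to Elliott and Golub [5, 6], who built on the linear model of Ghosh and Mahdian [7]. Bodwin [3] characterizes the core in that framework, and Golub [8] surveys its spectral theory. Both keep externalities nonnegative. Signed effects have been studied in more specific models. Naghizadeh and Liu [12] relate Nash and efficient efforts to centrality when benefits depend on a weighted sum of efforts. Li, Zenou and Zhou [11] obtain Lindahl equilibria in markets with sufficiently small spillovers of either sign. Theorem 1 restricts neither functional forms nor magnitudes, and no further sign pattern can be added to it.

The closest mathematics is the theory of sign-solvable systems [4]. Lemma 1 follows the pattern of known descriptions of S-matrices and of their extension to systems of cones [10]. Viable sets are the traps of Petri net theory, and reciprocal sets are the traps that are also siphons. Eigenvalue arguments have been used there to study positive left and right null vectors in special classes of nets [1]. The ring networks of Section 3.1 can also be handled that way, by permuting the rows of $-J$. Kirkland, Qiao and Zhan [9] ask the related question of which sign patterns force a simple eigenvalue with positive left and right eigenvectors. The sufficiency half of Proposition 3 is a regular splitting argument [13], close in spirit to the hidden complementarities of [2]. Our contributions are the exact criterion, its proof on the boundary through Lemma 4, and the sharpness results in Propositions 2 and 3.

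The model gives each agent one action, and the argument shows that this too is needed. Suppose $n$ agents control $m$ actions and the signed network is connected. The converse half of the proof of Proposition 1 applies unchanged. If $Ja=0$ is always to imply efficiency at interior profiles, the $n$ vectors of every selection must be dependent and have rank $m-1$. This forces $m\le n$.

We have characterized Lindahl outcomes, but we have not given conditions for a nonzero one to exist on a signed network. We also make no claim about the core, since the usual argument relies on nonnegative prices. Both questions remain open here.
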